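\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\def\C{\mathbb C}\def\R{\mathbb R}\def\N{\mathbb N}
\def\fg{\mathfrak g}\def\fh{\mathfrak h}\def\fj{\mathfrak j}
\def\fk{\mathfrak k}\def\fp{\mathfrak p}\def\fq{\mathfrak q}\def\fs{\mathfrak s}
\def\aq{\mathfrak a_{\rm q}}\def\aqd{\mathfrak a_{\rm q}^*}
\def\aqc{\mathfrak a_{{\rm q}\C}^*}\def\baq{\bar{\mathfrak a}_{\rm q}^*}
\def\Aqp{A_{\rm q}^+}\def\jR{\mathfrak j_\R^*}
\def\oC{{}^\circ\mathcal C}\def\nE{E^\circ}\def\nC{C^\circ}
\def\cB{\mathcal B}\def\cE{\mathcal E}\def\cF{\mathcal F}\def\cH{\mathcal H}
\def\cJ{\mathcal J}\def\cL{\mathcal L}\def\cM{\mathcal M}\def\cN{\mathcal N}
\def\cO{\mathcal O}\def\cS{\mathcal S}\def\cW{\mathcal W}
\def\Ci{C^\infty(X:\tau)}\def\Cc{C_c^\infty(X:\tau)}\def\CM{C_M^\infty(X:\tau)}
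\def\PW{{\rm PW}(X:\tau)}\def\PWM{{\rm PW}_M(X:\tau)}
\def\Re{\operatorname{Re}}\def\Ad{\operatorname{Ad}}\def\pr{\operatorname{pr}}
\def\End{\operatorname{End}}\def\Hom{\operatorname{Hom}}

\begin{document}
\title{A short proof of the Paley-Wiener theorem\\ for reductive symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A new proof is given of the theorem of van den Ban and Schlichtkrull that
describes the Fourier transforms of the $K$-finite test functions on a reductive
symmetric space. A recurrence relation for the Eisenstein integrals reduces the
theorem to division by one real analytic function.
\end{abstract}

\centerline{\bf Contents}
\smallskip\noindent
1. Introduction\\
2. Notation\\
3. The Paley-Wiener space. Statement of the theorem\\
4. Wave packets with compact support\\
5. A recurrence relation for the Eisenstein integrals\\
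6. A property of contour integrals\\
7. Proof of Theorem 3.2

\section{Introduction}

By the classical Paley-Wiener theorem, the Fourier transforms of test functions
on $\R$ can be recognized by their growth in the complex plane. This paper
concerns the corresponding result for a reductive symmetric space $X=G/H$. Here
$G$ is a group of Harish-Chandra's class with an involution $\sigma$, and $H$ is
open in $G^\sigma$.

For Riemannian symmetric spaces the result goes back to Helgason [18] and Gangolli
[17]. For a reductive group it is due to Campoli [13] in split rank one and to
Arthur [1] in general. Delorme [16] later described the image for a group by
intertwining conditions; see [10], [11] for comparisons. For a general $X$, van
den Ban and Schlichtkrull conjectured the answer in [4] and proved it in [9]. I
know of no other proof in this generality.

Let $\tau$ be a finite dimensional unitary representation of a $\sigma$-stable
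maximal compact subgroup $K$. The Fourier transform $\cF f$ of a $\tau$-spherical
test function $f$ is obtained by integrating $f$ against normalized Eisenstein
integrals. It is a meromorphic function on $\aqc$ with values in a finite
dimensional space $\oC$. The theorem of [9] (Thm.\ 3.2 below) says that such a
function $\varphi$ is a Fourier transform exactly when it satisfies certain
estimates and the {\it Arthur-Campoli relations}. These are the linear relations
that hold among the Laurent coefficients of the Eisenstein integrals at real
points. We prove the theorem in full, including the assertions on supports and
topologies.

The idea is as follows. A contour shift from [4] provides an invariant
differential operator $D$, acting on Fourier transforms by a polynomial $\mu(D)$,
such that $\mu(D)\varphi$ is the Fourier transform of a test function for every
Paley-Wiener function $\varphi$. Thus we have a candidate for $Df$, where $f$ is
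the desired preimage of $\varphi$. We construct a $K$-invariant function $\chi$
on $X$ such that $\cF$ turns multiplication by $\chi$ into a difference operator
(Thm.\ 5.1). This operator preserves the Paley-Wiener space, and so we also have
a candidate $g_i$ for each $D(\chi^if)$. If $m$ is the order of $D$, the $m$-fold
commutator of $D$ with $\chi$ is multiplication by a nonzero analytic function
$\delta$. This forces
\[
f=\frac1\delta\sum_{i=0}^m\binom mi(-\chi)^{m-i}g_i. \tag{1.1}
\]
It remains to see that the quotient is smooth. The Arthur-Campoli relations imply
that the sum lies in the closure of $\delta\,\Ci$ (by Thm.\ 6.2), and this space
is closed by the division theorem of \L ojasiewicz.

The proof in [9] rests on three long papers, which contain the residue calculus
for root systems [7], the inversion formula and the generalized Eisenstein
integrals [6], and the induction of relations [8]. None of these theories is used
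here. Nonminimal parabolic subgroups, symmetric spaces of lower rank and the
discrete series do not occur, and the only residues taken are ordinary residues in
one variable. What we quote about $X$ is listed as (A)--(D) in Section 2. It
concerns the minimal principal series only, and all of it also underlies the proof
in [9]. From [6] we take only preliminary facts on the poles and the size of the
Eisenstein integrals. The other tools are general ones: the division theorem,
Kostant's theorem on tensor products, and finite propagation speed for the wave
equation. The longer route gives more, namely the inversion formula of [6] and its
spectral interpretation, and these are not reproved here.

Several ingredients have precedents. Cherednik [15] used the difference operators
dual to multiplication in order to invert the Harish-Chandra and Opdam transforms.
Tensoring with finite dimensional representations was used to shift the parameter
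of the principal series for $X$ in [2]. The count in Lemma 5.2 follows the theory
of harmonic polynomials of [21]. The method of Section 6, where contours on
conjugate subspaces are aligned and then separated by invariant multipliers, is a
crude form of that of Langlands [22, Ch.\ 7] and Arthur [1]. The lemmas of Section
3 are variants of elementary lemmas in [9, \S\S 3, 7, 9], and are proved anew.

Sections 2--4 are preparatory. The two main steps occupy Sections 5 and 6, which
are independent of each other, and they are combined in Section 7.

\section{Notation}

We mostly follow the notation of [9]. Let $\fg=\fk\oplus\fp=\fh\oplus\fq$ be the
decompositions for the Cartan involution and for $\sigma$. We identify $\fg$ with
$\fg^*$ by a form $\langle\,\cdot\,,\cdot\,\rangle$ which is invariant under $G$
and both involutions, positive on $\fp$ and negative on $\fk$. Let $\aq$ be maximal
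abelian in $\fs=\fp\cap\fq$, and let $r=\dim\aq$. Then $G=K\exp(\fs)H$ and
$\fs=\Ad(K\cap H)\aq$. Let $\Sigma$ be the root system of $\aq$ in $\fg$. We fix a
positive system $\Sigma^+$, with simple roots $\Delta$, half sum $\rho$, chamber
$\Aqp$ and parabolic subgroup $P$. For $R\in\R$ put
\[
\aqd(P,R)=\{\lambda\in\aqc\mid \Re\langle\lambda,\alpha\rangle<R
\text{ for all }\alpha\in\Sigma^+\},
\]
and let $\baq(P,R)$ be its closure.

Let $K_0$ be the centralizer of $\aq$ in $K$. The Weyl group of $\Sigma$ is
$W=N_K(\aq)/K_0$. Let $W_{K\cap H}$ be the image in $W$ of $N_{K\cap H}(\aq)$, and
let $\cW\subset N_K(\aq)$ represent $W/W_{K\cap H}$. The set
$X_+=\bigcup_{w\in\cW}K\Aqp wH$ is open and dense in $X$. For $M>0$ put
$X_M=\{k\exp(Y)H\mid k\in K,\ Y\in\aq,\ |Y|\le M\}$.

The space $\Ci$ consists of the smooth $f\colon X\to V_\tau$ with
$f(kx)=\tau(k)f(x)$. The subscripts $c$ and $M$ indicate compact support and
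support in $X_M$. By evaluation at the base points we identify the Hilbert space
$\oC$ of [4, \S5] with $\bigoplus_{w\in\cW}V_\tau^{K_0\cap wHw^{-1}}$. Thus
\[
N:=\dim\oC=[W:W_{K\cap H}]\,\dim V_\tau^{K_0\cap H}. \tag{2.1}
\]
A $\tau$-spherical function $f$ on $X_+$ is identified with the $\oC$-valued
function $a\mapsto(f(awH))_{w\in\cW}$ on $\Aqp$.

By $\Pi$ we denote the set of products of nonzero affine functions with real
coefficients, on $\aqd$ or on another real affine space. If $q$ is a nonzero
polynomial and $\varepsilon>0$, there is a constant $C$ such that
\[
|h(\lambda)|\le C\sup_{|\zeta-\lambda|<\varepsilon}|q(\zeta)h(\zeta)| \tag{2.2}
\]
for all $\lambda$ and all $h$ holomorphic on the ball in question (see [19,
\S7.3]).

Let $\nE(\lambda:x)\in\Hom(\oC,V_\tau)$ be the normalized Eisenstein integral of
[4, \S5], and put $E^*(\lambda:x)=\nE(-\bar\lambda:x)^*$. We often omit $x$. The
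Fourier transform and the wave packet transform are
\[
\cF f(\lambda)=\int_XE^*(\lambda:x)f(x)\,dx,\qquad
\cJ\psi(x)=\int_{i\aqd}\nE(\lambda:x)\psi(\lambda)\,d\lambda. \tag{2.3}
\]
We shall use the following known facts.

\medskip\noindent
(A) {\it Poles and growth} ([2], [3, Thm.\ 2], [6, Prop.\ 3.1, Lemma 4.3]).
The function $\nE$ is meromorphic on $\aqc$ with values in $\Ci\otimes\oC^*$. It
is regular on $i\aqd$, and real analytic in $x$. The singular set of $E^*$ is the
union of a locally finite family $\cH$ of hyperplanes
$\langle\lambda,\alpha\rangle=c$ with $\alpha\in\Sigma$, $c\in\R$, and each set
$\aqd(P,R)$ meets only finitely many of them. For each $R$ there is a $q\in\Pi$
such that $qE^*$ is holomorphic on $\aqd(P,R)$ and satisfies there
\[
\|q(\lambda)E^*(\lambda:u;x)\|\le C(1+|\lambda|)^ne^{M|\Re\lambda|}
\qquad(x\in X_M). \tag{2.4}
\]
Here $M>0$ and the derivative $u\in U(\fg)$ are arbitrary, and $C$, $n$ may depend
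on $R$, $M$, $u$.

\medskip\noindent
(B) {\it Differential equations} ([2], [4, \S\S4--6]).
Let $\fj\supset\aq$ be a Cartan subalgebra of $\fg$ which is stable under the
Cartan involution, and let $W_\fj$ be its complex Weyl group. This group acts
orthogonally on the dual $\jR\supset\aqd$ of the Euclidean space
$i(\fj\cap\fk)\oplus(\fj\cap\fp)$. Let $\gamma$ be the Harish-Chandra isomorphism
from the center $Z(\fg)$ of $U(\fg)$ onto the $W_\fj$-invariant polynomials on
$\jR$. There are a basis $e_1,\dots,e_N$ of $\oC$ and elements
$\Lambda_1,\dots,\Lambda_N\in\jR$, orthogonal to $\aqd$, such that
\[
Z\nE(\lambda)=\nE(\lambda)\mu(Z:\lambda),\qquad
\cF(Zf)(\lambda)=\mu(Z:\lambda)\cF f(\lambda) \tag{2.5}
\]
for $Z\in Z(\fg)$, where $\mu(Z:\lambda)e_j=\gamma(Z)(\Lambda_j+\lambda)e_j$.
(The $\Lambda_j$ are the infinitesimal characters of the finite dimensional
unitary representations from which the principal series is induced.)

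\medskip\noindent
(C) {\it Expansions} ([2, \S16], [5, Thms.\ 9.1, 11.1, Cor.\ 9.3], [6, \S\S2, 3]).
There are meromorphic functions $\nC(s:\lambda)\in\End(\oC)$, $s\in W$, with
$\nC(1:\lambda)=I$ and
\[
\nE(s\lambda)\nC(s:\lambda)=\nE(\lambda),\qquad
E^*(s\lambda)=\nC(s:\lambda)E^*(\lambda). \tag{2.6}
\]
On $X_+$ we have
\[
\nE(\lambda)=\sum_{s\in W}E_+(s\lambda)\nC(s:\lambda),\qquad
E_+(\lambda:a)=a^{\lambda-\rho}\sum_{\beta\in\N\Delta}a^{-\beta}\Gamma_\beta(\lambda).
\tag{2.7}
\]
The series converges on $\Aqp$, and $E_+$ satisfies the first equation in (2.5).
The coefficients $\Gamma_\beta(\lambda)\in\End(\oC)$ are rational with denominators
in $\Pi$, and $\Gamma_0=I$. (The recursion that defines $\Gamma_\beta$ divides its
$(i,j)$ entry by
$\langle2\lambda-\beta,\beta\rangle+|\Lambda_j|^2-|\Lambda_i|^2$.)
There is a $q_+\in\Pi$ such that $q_+E_+$ is holomorphic on $\aqd(P,1)$ and
satisfies there, for each $a\in\Aqp$, an estimate
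\[
\|q_+(\lambda)E_+(\lambda:a)\|\le C(1+|\lambda|)^na^{\Re\lambda}. \tag{2.8}
\]

\medskip\noindent
(D) {\it The most continuous part} ([4, Thm.\ 15.1 and \S16]).
The transform $\cF$ is injective on $\Cc$. Let $\psi\colon i\aqd\to\oC$ be a
Schwartz function such that
\[
\psi(s\lambda)=\nC(s:\lambda)\psi(\lambda)\qquad(s\in W). \tag{2.9}
\]
Then $\cJ\psi$ belongs to the Schwartz space of $X$, and $\cF\cJ\psi=\psi$ on
$i\aqd$, for the appropriate normalization of $d\lambda$.

\medskip
Finally we single out some elements of $Z(\fg)$. Let $\Omega$ be the Casimir
element, shifted by a constant so that $\gamma(\Omega)(\nu)=\langle\nu,\nu\rangle$.
For $Z\in Z(\fg)$ let $\hat Z\in S(\fg)$ be its principal symbol, regarded as an
invariant polynomial on $\fg$. It restricts on $\fj$ to the part of highest degree
of $\gamma(Z)$. The homogeneous $W_\fj$-invariants of positive degree have no common
zero but $0$. By Noether normalization we can therefore fix
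$Z_1,\dots,Z_r\in Z(\fg)$ such that the $\gamma(Z_i)$ are homogeneous, of degrees
$d_i>0$, and have no common zero in $\aqc\setminus\{0\}$. The restrictions
$\hat Z_i|_{\aq}$ are then algebraically independent, and $S(\aq)$ is free of rank
$d=d_1\cdots d_r$ over the algebra they generate. Each of the maps
\[
z_j\colon\aqc\to\C^r,\qquad
z_j(\lambda)=\bigl(\gamma(Z_i)(\Lambda_j+\lambda)\bigr)_{i=1}^r,
\]
is finite of degree $d$, and $|\lambda|\le C(1+|z_j(\lambda)|)$.

\section{The Paley-Wiener space. Statement of the theorem}

In this section we state the theorem, and we put the definition of the
Paley-Wiener space in a form that is visibly stable under translations.

Let $\omega\subset\aqc$ meet only finitely many hyperplanes of $\cH$. We write
$\pi_\omega\in\Pi$ for the product of the equations of these hyperplanes, each
raised to the order of the pole of $E^*$ along it. Put $\pi=\pi_{\baq(P,0)}$. Let
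$\cM$ be the space of meromorphic $\varphi\colon\aqc\to\oC$ such that
$\pi_\omega\varphi$ is holomorphic on $\omega+i\aqd$ for each bounded open
$\omega\subset\aqd$.

For $\lambda_0\in\aqd$ let $\cO_{\lambda_0}$ be the ring of holomorphic germs at
$\lambda_0$, and let
$\varpi(\lambda)=\prod_{\alpha\in\Sigma}\langle\lambda-\lambda_0,\alpha\rangle$.
A {\it Laurent functional\/} at $\lambda_0$ is a linear form on
$\bigcup_l\varpi^{-l}\cO_{\lambda_0}\otimes\oC$ which, on the $l$-th space, depends
only on a finite jet of $\varpi^l\varphi$ at $\lambda_0$. An {\it Arthur-Campoli
functional with real support\/} is a finite sum of Laurent functionals at points of
$\aqd$ that annihilates $E^*(\,\cdot\,:x)v$ for all $x\in X$ and $v\in V_\tau$.

\begin{defi}[{[9, Def.\ 3.4]}]
Let $M>0$. The space $\PWM$ consists of the $\varphi\in\cM$ which are annihilated
by all Arthur-Campoli functionals with real support, and which satisfy
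\begin{gather}
\sup_{\lambda\in\omega+i\aqd}(1+|\lambda|)^n\|\pi_\omega(\lambda)\varphi(\lambda)\|<\infty,
\tag{3.1}\\
\sup_{\lambda\in\baq(P,0)}(1+|\lambda|)^ne^{-M|\Re\lambda|}
\|\pi(\lambda)\varphi(\lambda)\|<\infty \tag{3.2}
\end{gather}
for all $n\in\N$ and all compact $\omega\subset\aqd$. It is topologized by the
seminorms in (3.1). The space $\PW$ is the inductive limit of the spaces $\PWM$.
\end{defi}

\begin{theorem}[van den Ban and Schlichtkrull {[9, Thm.\ 3.6]}]
For every $M>0$, the map $\cF\colon\CM\to\PWM$ is an isomorphism of topological
vector spaces. Hence so is $\cF\colon\Cc\to\PW$.
\end{theorem}

The proof will be completed in Section 7. Let us say that a meromorphic function
$\varphi$ on $\aqc$ is of {\it type $M$} if for each set $\omega=\aqd(P,R)$ there is
a $q\in\Pi$ such that $q\varphi$ is holomorphic on $\omega$ and
\[
\sup_{\lambda\in\omega}\,(1+|\lambda|)^ne^{-M|\Re\lambda|}
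\|q(\lambda)\varphi(\lambda)\|<\infty\qquad(n\in\N). \tag{3.3}
\]
By (2.2), the estimates (3.3) then hold for any subset $\omega$ of some $\aqd(P,R)$
and any polynomial $q$, provided that $q\varphi$ is holomorphic on an
$\varepsilon$-neighborhood of $\omega$.

\begin{lem}
A function $\varphi\in\cM$ belongs to $\PWM$ if and only if
\begin{itemize}
\item[\rm(i)] $\varphi$ is of type $M$, and
\item[\rm(ii)] for each bounded open $\omega\subset\aqd$, each finite
$F\subset\omega$ and each $n\in\N$ there is an $f\in\Cc$ such that
$\pi_\omega(\varphi-\cF f)$ vanishes to order $n$ on $F$.
\end{itemize}
Every such function satisfies {\rm(2.9)}.
\end{lem}

\begin{proof}
We first show that (ii) is equivalent to the Arthur-Campoli relations. Call a
linear form on $\cM$ a {\it jet functional\/} if, for some $\omega$ and $F$ as in
(ii), it depends only on a finite jet of $\pi_\omega\varphi$ along $F$. A sum of
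Laurent functionals at real points restricts to a jet functional. Every jet
functional arises in this way. Indeed, multiplication by a nonzero germ of order
$l$ injects $n$-jets into $(n+l)$-jets, so that the functional can be extended step
by step to larger denominators.

For a jet functional $\cL$ we have $\cL\cF f=\int_X\langle f(x),g(x)\rangle\,dx$,
where $g\in\Ci$ is defined by $\langle v,g(x)\rangle=\cL(E^*(\,\cdot\,:x)v)$. Taking
for $f$ the product of $g$ and a $K$-invariant cut-off function, we see that $\cL$
annihilates $\cF(\Cc)$ if and only if $g=0$. The relations thus say that $\varphi$
is annihilated by all jet functionals that annihilate $\cF(\Cc)$. This is (ii),
because the jets of a given order along $F$ form a finite dimensional space. By
(ii) with $F=\{\lambda,s\lambda\}$ and (2.6), the relation (2.9) holds for generic
real $\lambda$, and hence as a meromorphic identity.

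By the observation before the lemma, (i) implies (3.1) and (3.2). Conversely,
assume these estimates, with $\varphi\ne0$, and let $R$ be given. Choose
$\eta\in\aqd$ with $\aqd(P,R)\subset\eta+\baq(P,0)$, and $R'>\max(R,0)$ with
$\eta\in\aqd(P,R')$. Put $q=\pi_{\aqd(P,R')}$. For a nonzero polynomial $p$, the
function
\[
h(\zeta)=\log\sup_{\Re\lambda=\zeta}\|p(\lambda)q(\lambda)\varphi(\lambda)\|
\]
is finite on $\aqd\cap\aqd(P,R')$ by (3.1), and convex by the three lines theorem.
Let $\xi\in\aqd\cap\baq(P,0)$. By (3.2) we have $h(t\xi)\le tM|\xi|+C$ for $t>1$,
and by convexity
\[
h(\eta+\xi)\le\frac{t-1}t\,h\Bigl(\frac{t\eta}{t-1}\Bigr)+\frac1t\,h(t\xi)
\]
for large $t$. Letting $t\to\infty$ we find $h(\eta+\xi)\le h(\eta)+M|\xi|$. As $p$
is arbitrary, this gives (3.3) on $\aqd(P,R)$.
\end{proof}

\begin{lem}
The transform $\cF$ maps $\CM$ continuously into $\PWM$.
\end{lem}

\begin{proof}
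Clearly $\cF f$ belongs to $\cM$ and satisfies (ii). By (2.4),
$\|q\cF f(\lambda)\|\le C(1+|\lambda|)^ne^{M|\Re\lambda|}\sup\|f\|$ on $\aqd(P,R)$.
Apply this to the functions $Z_i^lf$, and use (2.5) and
$|\lambda|\le C(1+|z_j(\lambda)|)$. It follows that the suprema (3.3) for $\cF f$ are
bounded by continuous seminorms of $f$. By (2.2) so are those in (3.1).
\end{proof}

By a {\it difference operator\/} we mean a finite sum
\[
T\varphi(\lambda)=\sum_\xi B_\xi(\lambda)\varphi(\lambda-\xi),
\]
where $\xi\in\aqd$ and the $B_\xi$ are $\End(\oC)$-valued rational functions with
denominators in $\Pi$.

\begin{lem}
A difference operator that preserves $\cF(\Cc)$ also preserves $\PWM$.
\end{lem}

\begin{proof}
Let $\varphi\in\PWM$. Then $T\varphi$ is of type $M$, since $\varphi$ is. Let
$\omega$, $F$ be as in Lemma 3.3, and let $\omega'\subset\aqd$ be a bounded open set
containing all the sets $\omega-\xi$. There is a $q\in\Pi$ such that, for all
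$\psi\in\cM$, the function $q\pi_\omega T\psi$ is a fixed combination, with
polynomial coefficients, of the translates $(\pi_{\omega'}\psi)(\,\cdot-\xi)$.
Given $n$, apply (ii) to $\varphi$ on $\bigcup_\xi(F-\xi)\subset\omega'$, and write
$T\cF f=\cF f'$. Then
\[
q\pi_\omega T\varphi-q\pi_\omega\cF f'\quad\text{vanishes to order $n$ on $F$.}
\tag{3.4}
\]
At a point of $F$, the germ of $q\pi_\omega T\varphi$ is thus divisible by $q$ modulo
every power of the maximal ideal. By Krull's intersection theorem it is divisible
by $q$. As $F$ is arbitrary, $\pi_\omega T\varphi$ is holomorphic at all points of
$\omega$. Its polar set is a union of hyperplanes with real equations, and such a
hyperplane meets $\omega+i\aqd$ only if it meets $\omega$. Hence $T\varphi\in\cM$.
Finally, (3.4) shows that $\pi_\omega(T\varphi-\cF f')$ vanishes to order $n-\deg q$
on $F$, so that $T\varphi$ satisfies (ii).
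\end{proof}

\section{Wave packets with compact support}

In this section we show that a fixed polynomial multiple of each Paley-Wiener
function is a Fourier transform. The argument is Helgason's contour shift [18], as
adapted to $X$ in [4].

\begin{lem}
There exists $D\in Z(\fg)$ such that $\hat D|_{\aq}\neq0$ and such that the
polynomial $\mu(D)=\mu(D:\,\cdot\,)$ is divisible by $q_0=q_+\pi_{\aqd(P,1)}$.
\end{lem}

\begin{proof}
Since $z_j$ is finite, $q_0$ is integral over $\C[z_j]$. The constant term of an
integral equation of least degree is a nonzero polynomial $p_j(z_j)$, divisible by
$q_0$. Put $D=\prod_jp_j(Z_1,\dots,Z_r)$. Then $\mu(D)$ is divisible by $q_0$, and
$\hat D|_{\aq}\ne0$ because the $\hat Z_i|_{\aq}$ are algebraically independent.
\end{proof}

We fix $D$ and denote its order by $m$. Each diagonal entry of $\mu(D)$ has
$\hat D|_{\aq}$ as its part of highest degree, so that $\det\mu(D)\ne0$.

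\begin{lem}
Let $\varphi\in\PWM$ and $\psi=\mu(D)\varphi$. Then $\cJ\psi\in\CM$ and
$\cF\cJ\psi=\psi$.
\end{lem}

\begin{proof}
By (2.5) and Lemma 3.5 we have $\psi\in\PWM$, so that $\psi$ satisfies (2.9). The
function $\psi/q_+$ is of type $M$ and holomorphic on $\aqd(P,1)$. Hence it satisfies
(3.3) with $q=1$ on $\aqd(P,\frac12)$. In particular, $\psi$ is a Schwartz function
on $i\aqd$. For $a\in\Aqp$, (2.7) and (2.9) give
\[
\cJ\psi(a)=|W|\int_{i\aqd}E_+(\lambda:a)\psi(\lambda)\,d\lambda.
\]
Let $|\log a|>M$, and let $\eta\in\aqd$ correspond to $\log a/|\log a|$. By (2.8) and
Cauchy's theorem we may integrate over $-t\eta+i\aqd$ instead, for any $t>0$. The
integral is then $O(e^{t(M-|\log a|)})$, and so it is zero. Since $X_+$ is dense,
$\cJ\psi$ is supported in $X_M$. The last assertion follows from (D) by meromorphic
continuation.
\end{proof}

\section{A recurrence relation for the Eisenstein integrals}

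The aim of this section is to find a function $\chi$ on $X$ such that
multiplication by $\chi$ corresponds to a difference operator.

Let $\xi_1,\dots,\xi_l$ be a basis of the orthocomplement of $\Sigma$ in $\aqd$ (it
is empty if $\fg$ is semisimple). Each $\xi_i$ corresponds to a central element of
$\fg$ lying in $\fs$. It is therefore the differential of a positive character $c_i$
of $G$, trivial on $K$ and $H$. Put
\[
\chi(gH)=\|\Ad(g\sigma(g)^{-1})\|^2+\sum_i\bigl(c_i(g)+c_i(g)^{-1}\bigr),
\]
with the Hilbert-Schmidt norm for the usual $K$-invariant inner product on $\fg$.
This function is real, analytic and $K$-invariant, and its $G$-translates span a
finite dimensional space. For $a\in\exp\aq$ and $w\in\cW$ we have
\[
\chi(awH)=\operatorname{tr}\Ad(a^4)+\sum_i(a^{\xi_i}+a^{-\xi_i})
=\sum_{\xi\in\Xi}n_\xi a^\xi, \tag{5.1}
\]
where $n_\xi>0$ and the finite set $\Xi$ spans $\aqd$. Let $Q\supset\Xi$ be the
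$W$-stable lattice generated by $\Sigma$ and the $\xi_i$.

\begin{theorem}
There are finitely many $\End(\oC)$-valued rational functions $A_\xi$, $\xi\in Q$,
with denominators in $\Pi$, such that
\[
\chi\,\nE(\lambda)=\sum_\xi\nE(\lambda+\xi)A_\xi(\lambda). \tag{5.2}
\]
\end{theorem}

We first show, by counting dimensions, that generic eigenfunctions are sums of
Eisenstein integrals. For $z\in\C^r$ let $\cE_z$ be the space of real analytic
$f\in\Ci$ on which $(Z_1,\dots,Z_r)$ acts with the joint eigenvalue $z$.

\begin{lem}
We have $\dim\cE_z\le dN/|W|$ for all $z\in\C^r$.
\end{lem}

\begin{proof}
Let $0\ne f\in\cE_z$. The function $Y\mapsto f(\exp(Y)H)$ on $\fs$ is analytic,
nonzero and $K\cap H$-equivariant. Let $f_0$ be the lowest homogeneous term of its
Taylor series at $0$. Near $eH$ we use the coordinates $\exp(U)\exp(Y)H$, with
$U\in\fk\cap\fq$ and $Y\in\fs$. Derivatives of $f$ with respect to $U$ are given by
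$\tau$. Hence $Z_i$ acts on $f(\exp(Y)H)$ by an operator of order $d_i$ in $Y$, whose
principal part at $Y=0$ is the constant coefficient operator given by
$\hat Z_i|_\fs\in S(\fs)$. The terms of degree $\deg f_0-d_i$ in the eigenvalue
equation show that this operator annihilates $f_0$. Filtering $\cE_z$ by the order of
vanishing, and using the duality between polynomials and $S(\fs)$, we obtain
\[
\dim\cE_z\le\dim\,\cN\Big/\sum_i\hat Z_i\cN,\qquad\text{where}\quad
\cN=(S(\fs)\otimes V_\tau^*)^{K\cap H}.
\]

Regard $S(\fs)$ as the ring of polynomials on $\fs$. The $\hat Z_i|_\fs$, together with
a basis of the linear forms vanishing on $\aq$, form a homogeneous system of
parameters. Hence $S(\fs)$ is free over the algebra $I$ generated by the
$\hat Z_i|_\fs$. The graded direct summand $\cN$ of $S(\fs)\otimes V_\tau^*$ is then free
as well, and the bound above is its rank. Since $\fs=\Ad(K\cap H)\aq$, restriction to
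$\aq$ embeds $\cN$ in
\[
\bigl(S(\aq)\otimes(V_\tau^*)^{K_0\cap H}\bigr)^{W_{K\cap H}}.
\]
By Galois descent this module has rank $\dim V_\tau^{K_0\cap H}$ over
$S(\aq)^{W_{K\cap H}}$, and the latter ring has rank $d/|W_{K\cap H}|$ over $I$. Now use
(2.1).
\end{proof}

\begin{lem}
There is a set $U\subset\aqc$ of full measure with the following property. Let
$F\subset U$ be a finite set, no two elements of which are $W$-conjugate. Let $f\in\Ci$
be real analytic, and assume that
\[
f=\sum_{\lambda\in F}\sum_{s\in W}E_+(s\lambda)\psi_{s,\lambda}\quad\text{on }X_+,
\]
with $\psi_{s,\lambda}\in\oC$. Then $f=\sum_{\lambda\in F}\nE(\lambda)\psi_{1,\lambda}$.
\end{lem}

\begin{proof}
Let $U_0$ be the set of $\lambda$ with trivial stabilizer in $W$ such that $\nE$, $E_+$
and all $\Gamma_\beta$ and $\nC(s:\,\cdot\,)$ are regular on $W\lambda$. It has full
measure. A finite sum $\sum_{\lambda\in U_0}E_+(\lambda)\psi_\lambda$ determines its
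coefficients $\psi_\lambda$. Indeed, the coefficients of a convergent exponential
series are unique, and if $\lambda$ is maximal with $\psi_\lambda\ne0$ for the order
defined by $\N\Delta$, then $\psi_\lambda$ is the coefficient of $a^{\lambda-\rho}$. Let
$T$ be any set of representatives for the $W$-orbits in $U_0$. By (2.7), for
$\lambda\in T$,
\[
\text{the coefficient of $E_+(\lambda)$ in a finite sum }
\sum_{\lambda'\in T}\nE(\lambda')\psi_{\lambda'}\text{ is }\psi_\lambda. \tag{5.3}
\]

Call $z\in\C^r$ good if each fiber $z_j^{-1}(z)$ consists of $d$ points, all in $U_0$.
Almost all $z$ are good. For a good $z$ there are $dN$ pairs $(j,\lambda)$ with
$z_j(\lambda)=z$. For some $s\in W$, at least $dN/|W|$ of them have $\lambda\in sT$. The
corresponding functions $\nE(\lambda)e_j$ lie in $\cE_z$ and are linearly independent,
by (5.3) for $sT$. By Lemma 5.2 they span $\cE_z$.

Let $U$ be the set of $\lambda\in U_0$ for which all $z_j(s\lambda)$ are good. It has full
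measure, since the $z_j$ are finite. Let $f$ be as stated. On $X_+$ it is a combination
of the joint eigenfunctions $E_+(s\lambda)e_j$ of the $Z_i$. Its component for each joint
eigenvalue $z$ is obtained by applying a polynomial in the $Z_i$ to $f$. The component
is therefore analytic on $X$ and belongs to $\cE_z$, with $z$ good. Thus $f$ is a finite
sum of Eisenstein integrals with parameters in $U_0$. By (2.6) we can move the parameters
into a set of representatives $T\supset F$, and then (5.3) identifies the coefficients.
\end{proof}

\begin{proof}[Proof of Theorem 5.1]
Put $n_\xi=0$ for $\xi\notin\Xi$, and $A_\xi=0$ for $\xi\notin\Xi-\N\Delta$. Since
$\Gamma_0=I$, the equations
\[
\sum_{\beta\in\N\Delta}\Gamma_\beta(\lambda+\xi+\beta)A_{\xi+\beta}(\lambda)
=\sum_{\beta\in\N\Delta}n_{\xi+\beta}\,\Gamma_\beta(\lambda),
\]
in which both sums are finite, define the remaining $A_\xi$ recursively. They are
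rational, with denominators in $\Pi$. By (5.1) the equations say that
\[
\chi\,E_+(\lambda)=\sum_\xi E_+(\lambda+\xi)A_\xi(\lambda) \tag{5.4}
\]
as formal series on $\Aqp$.

Call $\lambda$ generic if the cosets $s\lambda+Q$, $s\in W$, are distinct and contained in
$U$. Almost all $\lambda$ are generic. Choose one at which no nonzero $A_\xi$ vanishes. By
Kostant's theorem [20], the tensor product of a finite dimensional $\fg$-module and a
module with an infinitesimal character is annihilated by an ideal of finite codimension
in $Z(\fg)$. Hence $p(\Omega)(\chi\nE(\lambda))=0$ for some nonzero polynomial $p$. The
radial part of $\Omega$ on $\Aqp$ has coefficients that are power series in the
$a^{-\alpha}$, $\alpha\in\Delta$ (see [5]), and so it acts on formal series. Retaining the
exponents in $\lambda-\rho+Q$, we see that $p(\Omega)$ annihilates (5.4). Thus
\[
\sum_\xi E_+(\lambda+\xi)\,p(\mu(\Omega:\lambda+\xi))A_\xi(\lambda)=0,
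\]
and by considering a maximal $\xi$ we find that
$p(\mu(\Omega:\lambda+\xi))A_\xi(\lambda)=0$ for all $\xi$. The eigenvalues
$|\Lambda_j|^2+\langle\lambda+\xi,\lambda+\xi\rangle$ of $\mu(\Omega:\lambda+\xi)$ tend to
infinity with $\xi\in Q$. Hence only finitely many $A_\xi$ are nonzero, and (5.4) is an
identity of functions.

For any generic $\lambda$ we now have, on $X_+$,
\[
\chi\,\nE(\lambda)=\sum_\xi\sum_{s\in W}
E_+(s(\lambda+\xi))\,A_{s\xi}(s\lambda)\nC(s:\lambda).
\]
The left side is analytic on $X$, and the points $\lambda+\xi$ lie in $U$ and are pairwise
nonconjugate. Lemma 5.3 gives (5.2).
\end{proof}

\begin{cor}
There is a difference operator $S$ such that $\cF(\chi f)=S\cF f$ for all $f\in\Cc$. It
preserves $\PWM$ for each $M>0$.
\end{cor}

\begin{proof}
Taking adjoints in (5.2) gives
$\chi E^*(\lambda)=\sum_\xi A_\xi(-\bar\lambda)^*E^*(\lambda-\xi)$. This defines $S$, and
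Lemma 3.5 applies.
\end{proof}

\section{A property of contour integrals}

The Arthur-Campoli relations involve only finitely many points at a time. In this
section we show that they imply all relations between contour integrals that hold for
Fourier transforms.

Fix an open ball $\cB\subset\jR$, centered at $0$ and containing the $\Lambda_j$, and put
$\omega=\cB\cap\aqd$. For an affine subspace $L\subset\jR$ that meets $\cB$, let $V_L$ be
the parallel linear subspace, and let $T(L)$ be the tube $(L\cap\cB)+iV_L$. Growth
conditions on a tube are understood to be locally uniform in the real part. Let $\cS$ be
the space of $N$-tuples $h=(h_j)$, where $h_j$ is holomorphic and rapidly decreasing on
$T(\Lambda_j+\aqd)$. A function on $\fj_\C^*$ multiplies such a tuple componentwise. For
$\varphi=\sum_j\varphi_je_j\in\PW$ we define $\tilde\varphi\in\cS$ by
\[
\tilde\varphi_j(\Lambda_j+\lambda)=\pi_\omega(\lambda)\varphi_j(\lambda).
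\]
Let $\cS_0=\{\tilde\varphi\mid\varphi\in\cF(\Cc)\}$.

\begin{defi}
An {\it elementary functional\/} with {\it carrier\/} $L$ and {\it base point\/}
$\eta\in L\cap\cB$ is a linear form on $\cS$ given by
\[
h\mapsto\int_{\eta+iV_L}\frac{\kappa(\nu)}{q(\nu)}\,(uh_j)(\nu)\,d\nu. \tag{6.1}
\]
Here $L\subset\Lambda_j+\aqd$, and $u$ is a constant coefficient differential operator in
the directions of $\aqd$ that are orthogonal to $V_L$. The function $\kappa$ is
holomorphic and of polynomial growth on $T(L)$, and $q\in\Pi$ is a polynomial on $L$ with
$q(\eta)\ne0$. The measure $d\nu$ is Euclidean; if $L$ is a point, the integral is an
evaluation. A {\it contour functional\/} is a finite sum of elementary functionals.
\end{defi}

The integral converges, since $|q(\nu)|\ge|q(\Re\nu)|$ for $q\in\Pi$.

\begin{theorem}
If a contour functional $\ell$ vanishes on $\cS_0$, then $\ell(\tilde\varphi)=0$ for all
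$\varphi\in\PW$.
\end{theorem}

The proof uses two lemmas.

\begin{lem}
If the base point in {\rm(6.1)} is moved to another point of $L\cap\cB$ where $q\ne0$, the
functional changes by a contour functional with carriers of dimension $\dim L-1$.
\end{lem}

\begin{proof}
The hyperplanes on which $q$ vanishes cut $L\cap\cB$ into convex chambers. By Cauchy's
theorem the integral depends only on the chamber of $\eta$. A generic segment crosses the
hyperplanes one at a time. It is therefore enough to compare two base points
$\eta'\pm\varepsilon v$, where $\eta'$ lies on just one hyperplane $L'$, and $v\in V_L$ is a
unit normal to $L'$. Write $\nu=\nu'+tv$ with $\nu'\in\eta'+iV_{L'}$, and $q=t^lq_1$ with
$q_1(\eta')\neq0$. By the residue theorem in $t$, the difference is a constant multiple of
\[
\int_{\eta'+iV_{L'}}\partial_t^{\,l-1}\bigl[\kappa\,q_1^{-1}\,uh_j\bigr]_{t=0}\,d\nu'.
\]
By the Leibniz rule this is a sum of elementary functionals with carrier $L'$.
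\end{proof}

Put $g(\nu)=e^{\langle\nu,\nu\rangle}$. As in [14], we obtain this multiplier from the wave
equation.

\begin{lem}
If a contour functional $\ell$ vanishes on $\cS_0$, then $\ell(pgh)=0$ for all $h\in\cS_0$
and all $W_\fj$-invariant polynomials $p$.
\end{lem}

\begin{proof}
By (2.5) we have $p\cS_0\subset\cS_0$, and so we may take $p=1$. Let $h$ come from
$f\in\Cc$. Let $\{Y_i\}$ be the union of orthonormal bases of $\fk$ and $\fp$. On
$\tau$-spherical functions, $\Omega$ is the sum of $\sum_iY_i^2$, acting from the left, and a
constant endomorphism of $V_\tau$. Both summands commute with $K$. The symbol of
$\sum_iY_i^2$ defines a complete Riemannian metric on $X$, namely the quotient of a right
invariant metric on $G$. The Cauchy problem for the wave equation of such an operator has a
unique smooth solution, which propagates with finite speed (see [12, Thm.\ 3.2.11]). We
thus obtain $f_t\in\Cc$, with supports bounded locally uniformly in $t\in\R$, such that
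\[
\partial_t^2f_t=\Omega f_t,\qquad f_0=f,\qquad\partial_tf_t|_{t=0}=0.
\]
By (2.5) the element of $\cS_0$ that comes from $f_t$ is $C_th$, where
$C_t(\nu)=\cosh(t\sqrt{\langle\nu,\nu\rangle})$. Hence $\ell(C_th)=0$. Now
$|C_t(\nu)|\le e^{|t||\Re\nu|}$, and $g$ is a constant multiple of
$\int_\R e^{-t^2/4}C_t\,dt$. Fubini's theorem gives $\ell(gh)=0$.
\end{proof}

\begin{proof}[Proof of Theorem 6.2]
We use induction on the largest dimension of a carrier in $\ell$, and for a fixed dimension
on the number of $W_\fj$-conjugacy classes of carriers of that dimension. The empty sum is
trivial. Let $L$ be a carrier of largest dimension, and put $W_L=\{w\in W_\fj\mid wL=L\}$.

We first align the contours. Label by $i$ the terms of $\ell$ whose carriers $L_i$ are
conjugate to $L$. Choose $\eta\in L\cap\cB$ such that $q_i(w\eta)\ne0$ whenever $wL=L_i$.
Replace the $i$-th term by the mean, over these $w$, of the same integral with base point
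$w\eta$. By Lemma 6.3 we obtain, for all $h\in\cS$,
\[
\ell(h)=\int_{\eta+iV_L}Rh(\nu)\,d\nu+\ell'(h),\qquad
Rh(\nu)=\frac1{|W_L|}\sum_i\sum_{wL=L_i}
\Bigl(\frac{\kappa_i}{q_i}\,u_ih_{j_i}\Bigr)(w\nu). \tag{6.2}
\]
Here $\ell'$ consists of the other terms of $\ell$ and of terms with carriers of smaller
dimension. The function $Rh$ on $T(L)$ is $W_L$-invariant. We claim that
\[
Rh=0\qquad\text{for all }h\in\cS_0. \tag{6.3}
\]

To see this we construct multipliers that isolate $L$. Let $\pr\colon\jR\to L$ be the
orthogonal projection, which commutes with $W_L$. Consider the $W_\fj$-conjugates of $L$
and of the carriers in $\ell'$. None of these finitely many subspaces contains $L$, except
$L$ itself. Hence there is a polynomial $b$ on $\jR$, with $b|_L\ne0$, that vanishes on all
the others. We may assume that $b|_L$ is divisible by all the denominators $q_i\circ w$ in
(6.2). On passing to the product of its $W_L$-translates, we may also assume that $b$ is
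$W_L$-invariant. Let $n$ exceed the orders of all the operators $u$ in $R$ and $\ell'$. Put
$b_0=b\circ\pr$ and $y(\nu)=\langle\pr\nu,\pr\nu\rangle-\langle\nu,\nu\rangle$, and let
\[
b_1=\bigl(b_0^n-(b_0-b)^n\bigr)^n\,\sum_{l<n}\frac{y^l}{l!}.
\]
This polynomial is $W_L$-invariant and divisible by $b^n$. Since $b_0-b$ and $y$ vanish on
$L$, the function $b_1g$ agrees with $(b^{n^2}g)\circ\pr$ to order $n$ along $L$. For a
$W_L$-invariant polynomial $p$ on $L$, put
\[
\Psi=g\sum_{w\in W_\fj/W_L}\bigl(b_1\cdot(p\circ\pr)\bigr)\circ w^{-1}.
\]
Then $\Psi$ is the product of $g$ and a $W_\fj$-invariant polynomial. It vanishes to order
$n$ along the carriers in $\ell'$, so that $\ell'(\Psi h)=0$. The terms with $w\notin W_L$
vanish to order $n$ along $L$, so that $\Psi$ agrees with $(p\,b^{n^2}g)\circ\pr$ to that
order. In particular, the normal derivatives of $\Psi$ of orders $1,\dots,n-1$ vanish along
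$L$, and by invariance along each $L_i$. Hence $R(\Psi h)=p\,b^{n^2}g\,Rh$. For $h\in\cS_0$,
Lemma 6.4 and (6.2) now give
\[
\int_{\eta+iV_L}p\,g\,b^{n^2}Rh\,d\nu=0.
\]
The function $b^{n^2}Rh$ is holomorphic and rapidly decreasing on $T(L)$, and so we may
replace $\eta$ by $c=\pr(0)\in L\cap\cB$. The new contour and the function $g\,b^{n^2}Rh$ are
$W_L$-invariant. By averaging, the integral therefore vanishes for all polynomials $p$ on
$L$. Since $g(c+iv)=e^{|c|^2-|v|^2}$ for $v\in V_L$, the completeness of the Hermite functions
gives $b^{n^2}Rh=0$ on $c+iV_L$. This proves (6.3).

Let $\varphi\in\PW$, and let $\nu\in L\cap\cB$ with $b(\nu)\ne0$. The number
$R\tilde\varphi(\nu)$ depends only on finite jets of $\pi_\omega\varphi$ at finitely many points
of $\omega$. By (6.3) and Lemma 3.3\,(ii) it is zero. By analytic continuation
$R\tilde\varphi=0$ on $T(L)$, and so $\ell(\tilde\varphi)=\ell'(\tilde\varphi)$. Moreover, $\ell'$
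vanishes on $\cS_0$ by (6.2) and (6.3). The induction hypothesis applies to $\ell'$.
\end{proof}

\section{Proof of Theorem 3.2}

We now carry out the division in (1.1). We use the theorem of \L ojasiewicz [23] (see also
[24, Ch.\ VI]): {\it if $\delta$ is a real analytic function on an open set $O\subset\R^n$,
then $\delta\,C^\infty(O)$ is closed in $C^\infty(O)$.} If $O$ is connected and $\delta\ne0$,
multiplication by $\delta$ is also injective. By the open mapping theorem, a sequence $f_n$
then converges in $C^\infty(O)$ whenever $\delta f_n$ does. This conclusion extends to complex
valued $\delta$, on multiplying by $\bar\delta$.

\begin{lem}
There is a $K$-invariant real analytic function $\delta$ on $X$ such that
\[
\sum_{i=0}^m\binom mi(-\chi)^{m-i}D(\chi^if)=\delta f\qquad(f\in\Ci). \tag{7.1}
\]
Its zero set is nowhere dense, and multiplication by $\delta$ is a homeomorphism of $\Ci$
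onto a closed subspace.
\end{lem}

\begin{proof}
The value of the left side at $x$ is $D((\chi-\chi(x))^mf)(x)$. Since $D$ has order $m$,
this is $\delta(x)f(x)$ with $\delta(x)=m!\,\hat D(\zeta_x)$, where $\zeta_x\in\fg^*$ is given
by $\zeta_x(Y)=\frac d{dt}\chi(\exp(tY)x)|_{t=0}$. The function $\delta$ is analytic and
$K$-invariant.

Let $x=aH$ with $a\in\Aqp$. Then $\zeta_x$ vanishes on $\fk+\Ad(a)\fh$, which is the
orthocomplement of $\aq$. By (5.1), $\zeta_x=\sum_\xi n_\xi a^\xi\,\xi\in\aqd$. The derivative
of this expression with respect to $\log a$ is $\sum_\xi n_\xi a^\xi\,\xi\otimes\xi$, which is
positive definite. Hence these $\zeta_x$ fill an open subset of $\aqd$, and $\delta\ne0$ by
Lemma 4.1. As $K$ permutes the components of $X$ transitively, $\delta$ vanishes identically
on none of them. The last assertion follows from the theorem of \L ojasiewicz, applied in
charts.
\end{proof}

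Fix $M>0$. For $\varphi\in\PWM$ and $0\le i\le m$ put
\[
G_i\varphi=\cJ\bigl(\mu(D)S^i\varphi\bigr).
\]
By Corollary 5.4 and Lemma 4.2,
\[
G_i\varphi\in\CM,\qquad\cF G_i\varphi=\mu(D)S^i\varphi. \tag{7.2}
\]
The definition of $G_i$ does not involve $M$. Since $\cF$ is injective, it follows that
\[
G_i\cF f=D(\chi^if)\qquad(f\in\Cc). \tag{7.3}
\]

\begin{lem}
The maps $G_i\colon\PWM\to\Ci$ are continuous. For each $\varphi\in\PWM$ there is a sequence
$f_n\in\Cc$ such that $D(\chi^if_n)\to G_i\varphi$ in $\Ci$, for $i=0,\dots,m$.
\end{lem}

\begin{proof}
Write $\mu(D)S^i\varphi(\lambda)=\sum_\xi B_{i,\xi}(\lambda)\varphi(\lambda-\xi)$, and let the
ball $\cB$ of Section 6 contain all the points $\Lambda_j-\xi$. Put
\[
K_{i,\xi}(\lambda)=\pi_\omega(\lambda)^{-1}\nE(\lambda+\xi)B_{i,\xi}(\lambda+\xi).
\]
By (A) there is a $q\in\Pi$ such that the functions $qK_{i,\xi}$, with values in
$\Ci\otimes\oC^*$, are holomorphic on $\omega+i\aqd$ and of polynomial growth in each
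seminorm. For all $\varphi\in\PW$ the integrand that defines $G_i\varphi$ is holomorphic and
rapidly decreasing on a fixed tube around $i\aqd$, by (A), (2.2) and the proof of Lemma 4.2.
Fix a small $\eta\in\aqd$ with $q(\eta-\xi)\ne0$ for all $\xi$. Moving the contour to
$\eta+i\aqd$, and then separating the terms, we obtain
\[
G_i\varphi=\sum_\xi\int_{\eta-\xi+i\aqd}
K_{i,\xi}(\lambda)\,\pi_\omega(\lambda)\varphi(\lambda)\,d\lambda. \tag{7.4}
\]
This shows that $G_i$ is continuous for the seminorms (3.1).

Let $u_0,\dots,u_m$ be continuous linear forms on $\Ci$ such that $\sum_iu_i(D(\chi^if))=0$
for all $f\in\Cc$. By (7.4) we have $\sum_iu_i(G_i\varphi)=\ell(\tilde\varphi)$ for all
$\varphi\in\PW$, where $\ell$ is a contour functional with carriers $\Lambda_j+\aqd$. By (7.3)
it vanishes on $\cS_0$. Hence $\sum_iu_i(G_i\varphi)=0$ by Theorem 6.2. The Hahn-Banach
theorem, applied in the Fr\'echet space $\Ci^{m+1}$, now gives the sequence $f_n$.
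\end{proof}

\begin{proof}[Proof of Theorem 3.2]
By Lemma 3.4 and (D), $\cF$ is a continuous injection of $\CM$ into $\PWM$. Let
$\varphi\in\PWM$, and put
\[
G\varphi=\sum_{i=0}^m\binom mi(-\chi)^{m-i}G_i\varphi.
\]
This function is supported in $X_M$, by (7.2). Let $f_n$ be as in Lemma 7.2. By (7.1) we have
$\delta f_n\to G\varphi$. By Lemma 7.1 the $f_n$ converge to some $f\in\Ci$, with
$\delta f=G\varphi$. As the zero set of $\delta$ is nowhere dense, $f$ is supported in $X_M$.
Furthermore $Df=\lim Df_n=G_0\varphi$, so that
\[
\mu(D)\cF f=\cF G_0\varphi=\mu(D)\varphi
\]
by (2.5) and (7.2). Since $\det\mu(D)\neq0$, we conclude that $\cF f=\varphi$.

Thus $\cF$ maps $\CM$ onto $\PWM$. Its inverse is $\varphi\mapsto\delta^{-1}G\varphi$, which is
continuous by Lemmas 7.1 and 7.2. The statement about $\Cc$ follows by passing to the
inductive limit over $M$.
\end{proof}

\end{document}
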